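\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Kl}{\mathcal{K}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Fundamental Lemma]{On the cubic Shimura lift to $\PGL(3)$:\\ A short proof of the Fundamental Lemma}
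\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedberg and Offen have proposed a relative trace formula for the Shimura lift from the triple cover of $\SL_3$ to $\PGL_3$. Their main local theorem matches the big cell orbital integrals of the unit elements of the two Hecke algebras. We give a short proof of this theorem. The metaplectic integral is written as an integral over lower triangular matrices, where one formula gives the splitting of the maximal compact subgroup. Fourier inversion then expresses its main part through a product of two hyper-Kloosterman integrals, each of which is a sum over cube roots. The resulting cubic exponential integrals are exactly those that occur on $\PGL_3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shimura's correspondence \cite{Sh} relates automorphic forms on the double cover of $\SL_2$ to those on $\PGL_2$, and Jacquet \cite{Ja} recovered it from a relative trace formula. For the triple cover of $\SL_2$, a lift was constructed by Ginzburg, Rallis and Soudry \cite{GRS}, and a trace formula proof was given by Mao and Rallis \cite{MR}. In rank two one expects a lift from the triple cover of $\SL_3$ to $\PGL_3$. Bump, Friedberg and Ginzburg \cite{BFG} conjectured that its image is detected by a period against the minimal representation of $\SO_8$.

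Friedberg and Offen \cite{FO} set up a relative trace formula for this conjecture. The generic terms of its two geometric sides are built from local integrals $I(a,b)$ and $J(a,b)$, and their main result \cite[Theorem 6.1]{FO} matches these for the unit elements. They treat the remaining orbits by a separate and much shorter calculation \cite[\S11]{FO}, which we do not revisit. Their proof of the main result, in \cite[\S\S7--10]{FO}, is long. It determines the splitting of $\SL_3(\O)$ in five cases and subdivides the domain of $J$ accordingly. It then converts pairs of Kloosterman integrals into pairs of cubic exponential integrals, using an identity of Duke and Iwaniec \cite{DI} and an extension of it to higher conductor, and evaluates the resulting integrals over sets defined by congruences $x^3\equiv y^3$. The sequel \cite{FO2} covers the whole spherical Hecke algebra by a larger computation based on the same ingredients. We know of no other proof.

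In this paper we prove the same theorem, under the same hypotheses, by a shorter argument. Apart from standard properties of the Hilbert symbol and the metaplectic cocycle, we quote only the absolute value of a Gauss sum and the Davenport--Hasse product formula. No result of \cite{FO}, \cite{FO2} or \cite{DI} is assumed.

There are two main points. First, by an averaging argument it is enough to integrate over lower triangular matrices. On these the splitting is a product of two Hilbert symbols, and $J(a,b)$ becomes an integral with phase
\[
\frac{x_1+x_2}{a}+\frac{y_1+y_2}{b}\qquad\text{over the hypersurface}\qquad \frac{b}{x_1x_2}+\frac{a}{y_1y_2}=1 .
\]
Second, this equation is linear in $(x_1x_2)^{-1}$ and $(y_1y_2)^{-1}$. Detecting it by an additive character separates the $x_i$ from the $y_i$ and produces two hyper-Kloosterman integrals with the same argument $z$. Each is a sum over the cube roots of $z$, so the substitution $z=r^3$ gives the final answer directly. We never evaluate a cubic exponential integral.

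Some of the ingredients are familiar. Long element Kloosterman sums on $\GL_3$ were decomposed into products of two classical ones by Stevens \cite{St} and by K{\i}ral and Nakasuji \cite{KN}, and such products are also central in \cite{FO}. The stationary phase evaluation of hyper-Kloosterman sums is classical \cite{Sm,DF}, and our Lemma~\ref{lem H} is a Fourier dual form of the identities of \cite{DI} and \cite[Corollary 7.5]{FO}. The shape of the key formula \eqref{eq key} was suggested by two archimedean analogues: Bump's formula for the double Mellin transform of the $\GL_3$ Whittaker function \cite{Bu}, and Givental's oscillatory integrals for the flag manifold \cite{Gi}. In computing $I$ we perform the first integrations as in \cite[\S9]{FO}, and then finish more directly.

The paper is arranged as follows. Section~\ref{sec main} defines the two integrals and states the theorem. Section~\ref{sec ingr} recalls the facts that we quote and evaluates the hyper-Kloosterman integral. Sections~\ref{sec J} and~\ref{sec I} each establish one formula, for $J$ and for $I$ respectively, and the two are compared in Section~\ref{sec comp}.

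\section{Notation and statement of the theorem}\label{sec main}

Let $F$ be a non-archimedean local field with ring of integers $\O$, maximal ideal $\p=\varpi\O$, valuation $\val$ and residue field $k_F$ of order $q$. We assume throughout that $k_F$ has characteristic $p>3$ and that $F$ contains a primitive cube root of unity $\rho$. We regard $\mu_3=\langle\rho\rangle$ as a subgroup of $\C^*$ and write $(\cdot,\cdot)_3$ for the cubic Hilbert symbol. Let $\psi$ be a character of $F$ that is trivial on $\O$ but not on $\p^{-1}$. The Haar measures $dx$ and $d^*x$ give volume one to $\O$ and $\O^*$ respectively.

For $a,b\in F^*$, the orbital integral on the side of $\PGL_3$ is
\begin{multline}\label{eq I def}
I(a,b)=\int_{F^4}\int_{F^*}\triv_{\O^8}\big[\big(0,\,t,\,t^{-1}a,\,t(x+as),\,t^{-1}b,\,t(bs-y),\\
t^{-1}(xb+y\rho^2a),\,t[(xb+y\rho^2a)s-(xy+z\rho)]\big)\big]\\
\times\psi[x+y+2a(xy-z)y\rho^2-2bxz\rho]\,\abs{t}^2\,d^*t\,ds\,dx\,dy\,dz.
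\end{multline}

The triple cover of $\SL_3(F)$ is the set $\SL_3(F)\times\mu_3$ with product $(g,\zeta)(g',\zeta')=(gg',\zeta\zeta'\sigma(g,g'))$, where $\sigma$ is Matsumoto's cocycle \cite{Ma} (see \S\ref{ss cocycle}). Let $N$ be the upper unitriangular subgroup of $\SL_3(F)$, and let $g\mapsto(g,\kappa(g))$ be the splitting of the cover over $K=\SL_3(\O)$. Put $f_0(g,\zeta)=\zeta\kappa(g)^{-1}$ if $g\in K$, and $f_0(g,\zeta)=0$ otherwise. The metaplectic orbital integral is
\[
J(a,b)=\int_N\int_N f_0(u'g_{a,b}u,1)\,\psi(u'u)\,du'\,du,\qquad
g_{a,b}=\begin{pmatrix}&&b^{-1}\\&-a^{-1}b&\\a&&\end{pmatrix},
\]
where $\psi(u)=\psi(u_{1,2}+u_{2,3})$ and $N\cap K$ has volume one.

\begin{theorem}[Friedberg--Offen]\label{thm main}
Let $a,b\in F^*$ and put $c=-54a$, $d=54b$. Then
\[
I(a,b)=(c,d)_3\,J(c,d).
\]
\end{theorem}

\section{Ingredients of the proof}\label{sec ingr}

\subsection{The Hilbert symbol and the cocycle}\label{ss cocycle}
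The Hilbert symbol is bimultiplicative and antisymmetric, and $(x,x)_3=(x,1-x)_3=1$. It is trivial on $\O^*\times\O^*$, and $(x,\cdot)_3$ is non-trivial on $\O^*$ exactly when $3\nmid\val(x)$. Signs and factors in $1+\p$ are cubes, so they may be dropped inside a symbol.

Write $\s(g)=(g,1)$. For $i=1,2$, let $v_i(x)$ and $w_i(x)$ be the elements of $\SL_3(F)$ obtained by placing $\sm10x1$ and $\sm0{-1/x}x0$ in rows and columns $i,i+1$. We use the following standard properties of $\sigma$; see \cite[\S0.1]{KP}, \cite[\S2]{BH} and \cite[\S3]{BLS}.
\begin{itemize}
\item[(i)] $\s(u'gu)=\s(u')\s(g)\s(u)$ for $u,u'\in N$ and all $g$.
\item[(ii)] $x\mapsto\s(v_i(x))$ is a homomorphism. (On each of the two $\SL_2$ blocks $\sigma$ is Kubota's cocycle.)
\item[(iii)] For diagonal matrices $h,h'$ and signed permutation matrices $w,w'$,
\[
\sigma(h,h')=\prod_{i<j}(h_i,h'_j)_3,\quad \sigma(w_i(1),h)=(h_{i+1},h_i)_3,\quad \sigma(h,w)=\sigma(w,w')=1.
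\]
\end{itemize}
Let $M$ be a monomial matrix whose non-zero entry in row $j$ is $r_j$. Writing each of $w_i(x)$ and $M$ as a diagonal matrix times a signed permutation matrix, we get from (iii)
\begin{equation}\label{eq monomial}
\sigma(w_i(x),M)=(x^{-1},r_i)_3\,(r_{i+1},r_i)_3=(r_i,x/r_{i+1})_3 .
\end{equation}

Two splittings of a subgroup differ by a homomorphism to $\mu_3$. Hence a pro-$p$ group, or the group $v_i(F)$, has at most one splitting. It follows that $\kappa$ is trivial on $v_i(\O)$ and on $N\cap K$, and so is bi-invariant under $N\cap K$. For $x\in\O^*$ we have $w_i(x)\in(N\cap K)v_i(x)(N\cap K)$, so $\kappa(w_i(x))=1$. These elements generate the monomial matrices in $K$, and by \eqref{eq monomial} $\kappa$ is trivial on all such matrices.

\subsection{Gauss sums and Kloosterman integrals}
For the rest of this section $\chi$ is a character of $\O^*$ with $\chi^3=1$. It factors through $k_F^*$.

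Suppose that $\chi\ne1$ and $\abs\alpha=q$. For a character $\eta$ of $k_F^*$ put $G(\eta)=\sum_{x\in k_F^*}\eta(x)\psi(\alpha x)$. The relation $G(\chi)G(\chi^{-1})=q$ says that
\begin{equation}\label{eq gauss}
\int_{\O^*}\int_{\O^*}\chi(x/y)\,\psi(\alpha(x+y))\,dx\,dy=q^{-1}.
\end{equation}
The Davenport--Hasse product formula \cite[\S11.3]{BEW} says that for every $\eta$
\begin{equation}\label{eq DH}
G(\eta)\,G(\eta\chi)\,G(\eta\chi^{-1})=q\,\eta(27)^{-1}G(\eta^3).
\end{equation}

For any $\chi$, and $\alpha,\beta\in F$, we have
\begin{equation}\label{eq vanish}
\int_{\O^*}\chi(x)\,\psi(\alpha x+\beta x^{-1})\,dx=0\qquad\text{if }\abs\alpha\ne\abs\beta\text{ and }\max(\abs\alpha,\abs\beta)>q.
\end{equation}
Indeed, replacing $x$ by $x^{-1}$ if necessary, we may take $\abs\alpha>\abs\beta$. Translating $x$ by $\varepsilon\in\alpha^{-1}\p^{-1}\subseteq\p$ then multiplies the integral by $\psi(\alpha\varepsilon)$.

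\subsection{Hyper-Kloosterman integrals}
For $\alpha\in F^*$ and $z\in F$ define
\[
H_\chi(\alpha,z)=\int_{\O^*}\int_{\O^*}\chi(x/y)\,\psi\Big(\alpha\Big(x+y+\frac z{xy}\Big)\Big)\,dx\,dy .
\]

\begin{lemma}\label{lem H}
Suppose that $\abs\alpha>q$, or that $\abs\alpha=q$ and $\chi\ne1$. Then
\[
\abs\alpha H_\chi(\alpha,z)=\begin{cases}
\sum_{r\in\O^*,\ r^3=z}\psi(3\alpha r)& z\in\O^*,\\
1& z\in\p\text{ and }\abs\alpha=q,\\
0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The second case is \eqref{eq gauss}, and the third is \eqref{eq vanish} applied to the integral over $x$. So let $z\in\O^*$.

If $\abs\alpha=q$, both sides are functions of $z\in k_F^*$. Multiplying them by $\eta(z)$ and summing over $z$ gives $q^{-1}$ times the two sides of \eqref{eq DH}. Since $\eta$ is arbitrary, the functions agree.

Now let $\abs\alpha=q^k$ with $k\ge2$, and put $e=\lfloor k/2\rfloor$ and $w=z/(xy)$. Replacing $(x,y)$ by $(x(1+\xi),y(1+\xi'))$ with $\xi,\xi'\in\p^{k-e}$ multiplies the integrand by $\psi(\alpha(x-w)\xi+\alpha(y-w)\xi')$. Averaging over $\xi,\xi'$ restricts the integral to $x\equiv y\equiv w\bmod\p^e$. By Hensel's lemma, this domain is the disjoint union over the cube roots $r$ of $z$ of the sets
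\[
x=r(1+\xi),\quad y=r(1+\xi'),\qquad \xi,\xi'\in\p^e.
\]
On such a set $\chi(x/y)=1$ and, because $3e\ge k$,
\[
x+y+w\equiv r(3+\xi^2+\xi\xi'+\xi'^2)=3r+r(\xi-\rho\xi')(\xi-\rho^2\xi')\mod\p^k .
\]
As $\rho-\rho^2$ is a unit, the two linear factors may be taken as coordinates on $\p^e\times\p^e$. The set therefore contributes $\psi(3\alpha r)\,q^{-e}q^{-(k-e)}=\psi(3\alpha r)\abs\alpha^{-1}$.
\end{proof}

\section{The integral \texorpdfstring{$J(a,b)$}{J(a,b)}}\label{sec J}

Put $\J(a,b)=\abs{ab}\,(a,b)_3\,J(a,b)$, and let
\[
E_k(x)=\psi\Big(3x\Big(\frac1b+\frac{\rho^k}a\Big)-\frac{x^3}{ab}\Big),\qquad E=E_0+E_1+E_2 .
\]
The aim of this section is the following formula.

\begin{proposition}\label{prop J}
We have $\J(a,b)=\J(b,a)$, and $\J(a,b)=0$ unless $a,b\in\O$. If $0\le n=\val(a)\le\val(b)$, then
\begin{equation}\label{eq J}
\J(a,b)=\sum_{k=0}^{\min(n,2)}\int_{x^2\in\p^n}E_k(x)\,dx .
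\end{equation}
\end{proposition}

\subsection{Computation of $\kappa$ on lower triangular matrices}
The next formula agrees with a special case of \cite[Lemma 8.6]{FO}. It is the only further value of $\kappa$ that we need.

\begin{lemma}\label{lem kappa}
Let
\begin{equation}\label{eq g}
g=\begin{pmatrix}t_1&&\\x_1&t&\\a&x_2&t_3\end{pmatrix}\in K,\qquad b=x_1x_2-at,
\end{equation}
and suppose that $abx_1\ne0$. Then $\kappa(g)=(x_1,at)_3\,(b,x_1t_3)_3$.
\end{lemma}

\begin{proof}
We have $g=v_2(\alpha)v_1(\beta)v_2(\gamma)h$, where
\[
\alpha=a/x_1,\qquad\beta=x_1/t_1,\qquad\gamma=b/(x_1t),\qquad h=\diag(t_1,t,t_3).
\]
The lower unitriangular group $\bar N$ is conjugate to $N$, so it has a splitting. By uniqueness this splitting agrees with $\s$ on each $v_i(F)$, and with the splitting of $K$ on $\bar N\cap K$. Therefore
\[
(g,\kappa(g))=\s(v_2(\alpha))\,\s(v_1(\beta))\,\s(v_2(\gamma))\,\s(h).
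\]
Now $v_i(x)\in Nw_i(x)N$. Since the word $w_2w_1w_2$ is reduced, (i) allows us to move all the factors from $N$ to the two ends. Hence $\kappa(g)$ is the $\mu_3$-component of $\s(w_2(\alpha))\s(w_1(\beta))\s(w_2(\gamma))\s(h)$. Up to sign, the rows of $h$, $w_2(\gamma)h$ and $w_1(\beta)w_2(\gamma)h$ have non-zero entries
\[
(t_1,\,t,\,t_3),\qquad(t_1,\,t_3/\gamma,\,b/x_1),\qquad(1/b,\,x_1,\,b/x_1).
\]
Three applications of \eqref{eq monomial} give $\kappa(g)=(t,b/x_1)_3\,(t_1,b)_3\,(x_1,a/b)_3$. This is the stated value because $t_1tt_3=1$.
\end{proof}

\subsection{A symmetric form of the integral}
Let $g=u'g_{a,b}u$, and write $x=u_{1,2}$, $y=u_{2,3}$, $z=u_{1,3}$. The last row of $g$ and the $2\times2$ minors of its last two rows form the vectors
\begin{equation}\label{eq vectors}
(a,\ ax,\ az)\qquad\text{and}\qquad(b,\ by,\ b(xy-z)).
\end{equation}
Also $g_{2,1}=au'_{2,3}$ and $g_{1,1}g_{3,2}-g_{1,2}g_{3,1}=bu'_{1,2}$. If $g\in K$, both vectors are integral and non-zero modulo $\p$. Thus $J(a,b)=0$ unless $a,b\in\O$. If $a$ and $b$ are units, then $g\in K$ exactly when $u,u'\in K$, and both sides of \eqref{eq J} equal $1$. From now on we assume that $a,b\in\O$ are not both units.

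For $i,j\ge0$ let $X_{i,j}$ be the set of $(t,x_1,x_2,y_1,y_2)\in\O^*\times\O^4$ such that
\begin{gather*}
x_1x_2=b+at,\qquad y_1y_2=a+bt^{-1},\\
\val(x_1)=\val(y_1)=i,\qquad\val(x_2)=\val(y_2)=j .
\end{gather*}
Give it the measure $d\mu=\abs{x_1y_1}^{-1}dt\,dx_1\,dy_1$. In this expression $x_1$ may be replaced by $x_2$, and $y_1$ by $y_2$. Define
\begin{equation}\label{eq omega}
\omega=(a,b)_3\,(at,x_1)_3\,(y_1,b)_3=(at,x_2/x_1)_3\,(b,y_1/y_2)_3 .
\end{equation}
For the second equality, note that $at/(x_1x_2)$ and $b/(x_1x_2)$ have sum $1$. Their symbol is therefore trivial, and expanding it gives $(a,b)_3=(at,x_1x_2)_3(y_1y_2,b)_3$. Finally, set $\nu_0=(1-q^{-1})^{-1}$ and $\nu_i=1$ for $i>0$.

\begin{lemma}\label{lem sym}
We have
\[
\J(a,b)=\sum_{i,j\ge0}\nu_i\nu_jJ_{i,j},\qquad\text{where}\quad
J_{i,j}=\int_{X_{i,j}}\omega\,\psi\Big(\frac{x_1+x_2}a+\frac{y_1+y_2}b\Big)\,d\mu .
\]
\end{lemma}

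\begin{proof}
Let $\Omega$ be the compact set of those $u\in N$ for which $g=u'g_{a,b}u$ lies in $K$ for some $u'\in N$. Such $u'$ form one coset of $N\cap K$. Hence $J(a,b)=\int_\Omega\varphi(u)\,du$, where $\varphi(u)=\kappa(g)^{-1}\psi(u'u)$. Both $\Omega$ and $\varphi$ are right invariant under $N\cap K$.

Let $\Omega^\circ\subseteq\Omega$ be the subset on which the last entries of both vectors \eqref{eq vectors} are units. By row reduction, these are the $u$ for which $g\in K$ can be chosen in the form \eqref{eq g}, and this choice is unique. Setting $y_1=x_1t_3$ and $y_2=x_2t_1$ identifies $\Omega^\circ$, less the null set $xy=0$, with $\bigsqcup X_{i,j}$. In these coordinates
\[
x=\frac{x_2}a,\quad y=\frac{y_1}b,\quad z=\frac{x_2y_1}{a(b+at)},\quad u'_{1,2}=\frac{y_2}b,\quad u'_{2,3}=\frac{x_1}a .
\]
Since $\abs{b+at}=\abs{x_2y_1}$, we get $du=\abs{ab}^{-1}d\mu$. By Lemma~\ref{lem kappa}, $(a,b)_3\,\varphi(u)$ is the integrand of $J_{i,j}$.

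It remains to find the proportion of each coset $u(N\cap K)\subseteq\Omega$ that lies in $\Omega^\circ$. Right multiplication by an element of $N\cap K$ with coordinates $x',y',z'$ increases the last entries in \eqref{eq vectors} by
\[
ax\,y'+az'\qquad\text{and}\qquad by\,x'+b(x'y'-z').
\]
Because $a$ or $b$ lies in $\p$, these two increments are independently distributed modulo $\p$. Each is uniformly distributed if one of the first two entries of its vector is a unit. Otherwise it is zero modulo $\p$, and the last entry is a unit on the whole coset. In particular every coset meets $\Omega^\circ$ in positive measure.

At a point of $X_{i,j}$, one of $a$ and $ax=x_2$ is a unit exactly when $j=0$, for if $a$ is a unit then so is $x_1x_2=b+at$. Similarly, one of $b$ and $by=y_1$ is a unit exactly when $i=0$. The proportion is therefore $(\nu_i\nu_j)^{-1}$, and the lemma follows.
\end{proof}

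Consider the substitution $(t,x_1,x_2,y_1,y_2)\mapsto(t^{-1},y_2,y_1,x_2,x_1)$. Since $(t,x_2/x_1)_3=(t,y_2/y_1)_3$, it turns $J_{i,j}$ for the pair $(a,b)$ into $J_{j,i}$ for the pair $(b,a)$. Thus $\J(a,b)=\J(b,a)$. For the rest of the section we suppose that
\[
n=\val(a)\le m=\val(b),\qquad m\ge1.
\]
Applying \eqref{eq vanish} to the integral over $y_1$, with $t$ and $x_1$ fixed, we see that
\begin{equation}\label{eq off}
J_{i,j}=0\qquad\text{if }i\ne j\text{ and }\min(i,j)\le m-2 .
\end{equation}

\subsection{The diagonal terms}
Fix $\ell\ge0$ and write $\pi=\varpi^\ell$. For $e\in\{a,b\}$ and $\lambda\in\O^*$ let
\[
\Kl_e(\lambda)=\int_{\O^*}(e,x/y)_3\,\psi(\pi(x+y)/e)\,dx,\qquad\text{where }y=(\lambda x)^{-1}.
\]
Extend $\Kl_e$ by zero to a Schwartz function on $F$. Its Fourier transform is the hyper-Kloosterman integral $H_e(z):=H_{(e,\cdot)_3}(\pi/e,z)$. More precisely,
\begin{equation}\label{eq fourier}
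\begin{split}
H_e(z)&=\int_F\Kl_e(\lambda)\,\psi(\pi z\lambda/e)\,d\lambda,\\
\Kl_e(\lambda)&=\abs{\pi/e}\int_FH_e(z)\,\psi(-\pi z\lambda/e)\,dz .
\end{split}
\end{equation}

\begin{lemma}\label{lem diag}
Let $n/2\le\ell\le n-1$, and if $\ell=n-1$ assume that $3\nmid n$. Then
\[
J_{\ell,\ell}=\int_{\val(x)=\ell}E(x)\,dx+\begin{cases}q^{-n}&m=n=\ell+1,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
On $X_{\ell,\ell}$ the ratio $x_2/x_1$ is a unit, so $\omega=(a,x_2/x_1)_3(b,y_1/y_2)_3$. For fixed $t$, the integral over $x_1$ and $y_1$ is thus $\Kl_a(\lambda)\Kl_b(\lambda')$, where
\[
\lambda=\frac{\pi^2}{x_1x_2}=\frac{\pi^2}{b+at},\qquad\lambda'=\frac{\pi^2}{y_1y_2}=t\lambda .
\]
As $t$ varies, $(\lambda,\lambda')$ runs once through all pairs of units with $b\lambda+a\lambda'=\pi^2$, and $dt=\abs{\pi^2/a}d\lambda$. By \eqref{eq fourier},
\begin{equation}\label{eq key}
\begin{split}
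J_{\ell,\ell}&=\abs{\frac{\pi^2}a}\int_F\Kl_a(\lambda)\,\Kl_b\Big(\frac{\pi^2-b\lambda}a\Big)\,d\lambda\\
&=\abs{\frac{\pi^3}{ab}}\int_FH_a(z)\,H_b(z)\,\psi\Big(-\frac{\pi^3z}{ab}\Big)\,dz .
\end{split}
\end{equation}
Lemma~\ref{lem H} applies to both $H_a$ and $H_b$. A pair of cube roots of $z$ has the form $(\rho^kr,r)$, and the map $r\mapsto r^3$ has unit derivative on $\O^*$. So the contribution of $z\in\O^*$ is
\[
\abs\pi\sum_{k=0}^2\int_{\O^*}\psi\Big(\frac{3\pi\rho^kr}a+\frac{3\pi r}b-\frac{\pi^3r^3}{ab}\Big)\,dr=\int_{\val(x)=\ell}E(x)\,dx .
\]
Other values of $z$ contribute only if $m=n=\ell+1$. They then give $\abs\pi\int_\p\psi(-\pi^3z/(ab))\,dz$, which equals $q^{-n}$ because $n\ge2$.
\end{proof}

\subsection{Completion of the proof: the case $n<m$}
We first note that
\begin{equation}\label{eq tail}
\int_{x^2\in\p^{n+1}}E_k(x)\,dx=0\qquad\text{if }m\ge2 .
\end{equation}
Indeed, the domain is an ideal containing $\p^{m-1}$. Translation by $\varepsilon\in\p^{m-1}\subseteq a\O$ changes $x^3$ by an element of $\varepsilon\p^{n+1}\subseteq ab\O$, so it multiplies $E_k$ by $\psi(3\varepsilon/b)$.

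The set $X_{i,j}$ is empty unless $i+j=\val(b+at)=n$. Suppose that $n>0$. Then all terms with $i\ne j$ vanish by \eqref{eq off}. Hence $\J(a,b)=0$ for odd $n$, while for even $n$ Lemma~\ref{lem diag} gives $\J(a,b)=\int_{\val(x)=n/2}E(x)\,dx$. In view of \eqref{eq tail}, this is \eqref{eq J}.

If $n=0$, only $X_{0,0}$ occurs. There $y_2\equiv a/y_1\bmod b\O$, and the integrand depends on $y_1$ alone. Integration over $t$ and $x_1$ cancels the factor $\nu_0^2$. Taking $\ell=0$ in \eqref{eq fourier} and applying Lemma~\ref{lem H}, we get
\[
\J(a,b)=\Kl_b(a^{-1})=\int_{\O^*}E_0(x)\,dx+\begin{cases}q^{-1}&m=1,\\0&m\ge2.\end{cases}
\]
The last term equals $\int_\p E_0(x)\,dx$, trivially if $m=1$ and by \eqref{eq tail} otherwise. This again gives \eqref{eq J}.

\subsection{Completion of the proof: the case $n=m$}
Now $X_{i,j}$ is empty unless $i+j\ge n$. By \eqref{eq off} and Lemma~\ref{lem diag}, the terms with $\min(i,j)\le n-2$ add up to the integral of $E$ over $n/2\le\val(x)\le n-2$. Let $R=\sum_{i,j\ge n-1}\nu_i\nu_jJ_{i,j}$ be the sum of the remaining terms. Each $E_k$ equals $1$ on $\p^n$, so \eqref{eq J} reduces to
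\begin{equation}\label{eq R}
R=2q^{-1}\quad\text{if }n=1,\qquad\qquad R=\int_{\p^{n-1}}E(x)\,dx\quad\text{if }n\ge2 .
\end{equation}

Suppose that $n\ge3$, and put $\tau=-b/a$. Take $x_1,x_2\in\p^{n-1}$ and $s=y_1/x_1\in\O^*$ as coordinates, so that $d\mu=q^n\,dx_1\,dx_2\,ds$. We have $t=(x_1x_2-b)/a\equiv\tau\bmod\p$ and $y_2=x_2/(st)$. The first expression in \eqref{eq omega} gives $\omega=(s/\tau,b)_3$. Hence
\[
R=q^n\int_{\O^*}(s/\tau,b)_3\int_{\p^{n-1}}\int_{\p^{n-1}}\psi\Big(\frac{x_1(s-\tau)+x_2(s^{-1}\tau^{-1}-\tau)}b\Big)\,dx_1\,dx_2\,ds .
\]
The inner integrals vanish unless $s\equiv\tau$ and $\tau^3\equiv1\bmod\p$. So $R=q^{1-n}$ if $\tau^3\equiv1\bmod\p$, and $R=0$ otherwise. On $\p^{n-1}$ we have $E(x)=\sum_k\psi(3x(1-\rho^k\tau)/b)$, whose integral has the same value.

Suppose finally that $n$ is $1$ or $2$, so that $(b,\cdot)_3$ is non-trivial on $\O^*$. If $i,j\ge n$, the additive character in $J_{i,j}$ is trivial and the integral over $y_1$ vanishes. Next take together the terms with $i=n-1$ and $j\ge n$. In them $t$ ranges over the units with $b+at\in\p^{2n-1}$, a set of measure $\nu_{n-1}^{-1}q^{1-n}$. We have $(at,x_1)_3=(b,x_1)_3$, since $x_1$ is a unit if $n=1$ and $at\in-b(1+\p)$ if $n=2$. The integrand is therefore
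\[
\Big(b,\ \frac{x_1/a}{y_1/b}\Big)_3\ \psi\Big(\frac{x_1}a+\frac{y_1}b\Big),
\]
and by \eqref{eq gauss} these terms contribute $q^{-n}$ to $R$. So do the terms with $i\ge n$ and $j=n-1$, because the substitution $(x_1,x_2,y_1,y_2)\mapsto-(x_2,x_1,y_2,y_1)$ shows that $J_{j,i}=\overline{J_{i,j}}$.

Only $i=j=n-1$ is left. For $n=1$ the set $X_{0,0}$ is empty, so $R=2q^{-1}$. For $n=2$, Lemma~\ref{lem diag} gives
\[
R=3q^{-2}+\int_{\val(x)=1}E(x)\,dx=\int_\p E(x)\,dx .
\]
This proves \eqref{eq R}, and with it Proposition~\ref{prop J}. \qed

\section{The integral \texorpdfstring{$I(a,b)$}{I(a,b)}}\label{sec I}

The counterpart of Proposition~\ref{prop J} is as follows.

\begin{proposition}\label{prop I}
We have $I(a,b)=I(-b,-a)$, and $I(a,b)=0$ unless $a,b\in\O$. If $0\le n=\val(a)\le\val(b)$, then
\begin{equation}\label{eq I}
\abs{ab}\,I(a,b)=\sum_{k=0}^{\min(n,2)}\int_{X^2\in\p^n}\psi\Big(X\Big(\frac1b-\frac{\rho^k}a\Big)+\frac{2X^3}{ab}\Big)\,dX .
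\end{equation}
\end{proposition}

\subsection{Integration over $t$, $z$ and $s$}
On the support of the integrand in \eqref{eq I def}, the integer $j=\val(t)$ satisfies $0\le j\le\min(\val(a),\val(b))$. This gives the vanishing statement. Put
\[
X=bx,\qquad Y=-ay,\qquad Q=X^2+XY+Y^2=(X-\rho Y)(X-\rho^2Y).
\]
The other support conditions are
\[
x+as,\ y-bs\in\p^{-j},\qquad X-\rho^2Y\in\p^j,\qquad z\in\rho^2\big((X-\rho^2Y)s-xy\big)+\p^{-j},
\]
and they define a compact set. The argument of $\psi$ is $x+y-2\rho^2Yxy-2\rho(X-\rho Y)z$. Integration over $z$ imposes the further condition $X-\rho Y\in\p^j$ and leaves
\[
I(a,b)=\sum_jq^{-j}\int\psi\big(x+y+2(X+Y)xy-2Qs\big)\,ds\,dx\,dy,
\]
where the domain is given by $X,Y\in\p^j$ and $x+as,\,y-bs\in\p^{-j}$. Exchanging $x$ and $y$ shows that $I(a,b)=I(-b,-a)$.

Now let $0\le n=\val(a)\le\val(b)$. The two conditions involving $s$ amount to $s\in-x/a+\p^{-n-j}$ and $X-Y\in\p^{n-j}$. Integrating over $s$ and using $XQ-XY(X+Y)=X^3$, we obtain
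\[
\abs{ab}\,I(a,b)=\sum_{j=0}^n\Phi(D_j),\qquad\Phi(D)=q^n\int_D\psi\Big(\frac Xb-\frac Ya+\frac{2X^3}{ab}\Big)\,dX\,dY,
\]
where
\[
D_j=\{(X,Y)\in\p^j\times\p^j:\ X-Y\in\p^{n-j},\ Q\in\p^{n+j}\}.
\]

\subsection{Completion of the proof}
The $k$-th term of \eqref{eq I} is $\Phi(L_k)$, where
\[
L_k=\{(X,Y):\ X^2\in\p^n,\ Y\in\rho^kX+\p^n\}.
\]
We have $D_0=L_0$, because $Q\equiv3X^2\bmod\p^n$ for integral $X\equiv Y\bmod\p^n$. Also $D_n=\p^n\times\p^n$, which equals $L_1$ when $n=1$. This settles the cases $n\le1$.

Let $n\ge2$ and $0<j<n$. We divide $D_j$ into two parts.

On the part where $X\in\p^{j+1}$, the condition on $Q$ forces $Y\in\p^{j+1}$. For $j=n-1$ this part is $D_n$. For $j\le n-2$ it is stable under translation of $Y$ by $\p^{n-1}$, and the factor $\psi(-Y/a)$ makes its contribution zero.

On the part where $\val(X)=j$, the two factors of $Q=(Y-\rho X)(Y-\rho^2X)$ lie in $\p^j$ and their difference has valuation $j$. So $Q\in\p^{n+j}$ if and only if one of the factors lies in $\p^n$, and they cannot both do so. In that case $\val(X-Y)=j$, and the condition $X-Y\in\p^{n-j}$ becomes $X^2\in\p^n$. This part is therefore the disjoint union of the subsets of $L_1$ and $L_2$ on which $\val(X)=j$.

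Summing over $j$, we find that
\[
\sum_{j=1}^n\Phi(D_j)=\Phi(L_1\setminus D_n)+\Phi(L_2\setminus D_n)+2\Phi(D_n)=\Phi(L_1)+\Phi(L_2).
\]
Proposition~\ref{prop I} follows. \qed

\section{The comparison: proof of Theorem~\ref{thm main}}\label{sec comp}

Since $54$ is a unit, both sides vanish unless $a,b\in\O$. Replacing the pair $(a,b)$ by $(-b,-a)$ interchanges $c$ and $d$, and by Propositions~\ref{prop J} and~\ref{prop I} it changes neither side. We may therefore assume that $0\le\val(a)\le\val(b)$. For $x=18X$ we have
\[
3x\Big(\frac1d+\frac{\rho^k}c\Big)-\frac{x^3}{cd}=X\Big(\frac1b-\frac{\rho^k}a\Big)+\frac{2X^3}{ab}.
\]
Thus formula \eqref{eq J} for $\J(c,d)$ agrees term by term with \eqref{eq I}. As $\abs{cd}=\abs{ab}$, we conclude that $I(a,b)=(c,d)_3\,J(c,d)$. \qed

\end{document}
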